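\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Counting Diagonals]{The Essential Spectrum by Counting Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
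We give a short proof of the theorem of Last and Simon that the essential
spectrum of a Jacobi matrix is the closure of the union of the spectra of its
right limits. It consists in estimating the powers of a band matrix one diagonal
at a time, and needs no partition of unity. A variant of the argument removes
the closure and also covers CMV matrices and Schr\"odinger operators with Kato
class potentials and magnetic fields.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A matrix with finitely many nonzero diagonals is compact exactly when its entries
tend to zero. Consider a Jacobi matrix
\begin{equation}\label{1.1}
(Ju)(n)=a_nu(n+1)+b_nu(n)+a_{n-1}u(n-1)
\end{equation}
on $\ell^2(\{1,2,\dots\})$, where $a_n>0$, $b_n\in\bbR$, and the last term is
omitted for $n=1$. Assume for now that
\begin{equation}\label{1.2}
\sup_n\,(a_n+\abs{b_n})<\infty .
\end{equation}
Applied to polynomials in $J$, the opening remark gives a classical criterion.

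\begin{theorem}[Krein; see \cite{AK}]\label{T1.1}
A polynomial $P$ vanishes on $\sigma_\ess(J)$ if and only if the entries of
$P(J)$ tend to zero.
\end{theorem}

The purpose of this paper is to show that a crude quantitative form of the same
remark determines $\sigma_\ess(J)$ completely. A \emph{right limit} of $J$ is an
operator $J^{(r)}$ of the form \eqref{1.1} on $\ell^2(\bbZ)$ with coefficients
\begin{equation}\label{1.3}
a_\ell^{(r)}=\lim_{j\to\infty}a_{n_j+\ell},\qquad
b_\ell^{(r)}=\lim_{j\to\infty}b_{n_j+\ell}
\end{equation}
for some $n_j\to\infty$. We allow $a_\ell^{(r)}=0$. By \eqref{1.2}, every
sequence $n_j\to\infty$ has a subsequence that defines a right limit. Let $\calR$
index the right limits. The main theorem of Last and Simon
\cite[Theorems~1.7 and~3.3]{LS} is

\begin{theorem}\label{T1.2}
Under \eqref{1.2},
\begin{equation}\label{1.4}
\sigma_\ess(J)=\ol{\bigcup_{r\in\calR}\sigma(J^{(r)})} .
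\end{equation}
\end{theorem}

We will also prove the following known refinement.

\begin{theorem}\label{T1.3}
The closure in \eqref{1.4} can be omitted.
\end{theorem}

The inclusion $\supset$ in \eqref{1.4} is easy. The obstacle to the other one is
that $J$ resembles a right limit only on bounded windows, while its approximate
eigenvectors may be spread over much larger sets. Last and Simon cut these vectors
up with a partition of unity, estimate the sum of the commutator errors, and
select a good piece.

We leave the vectors intact and compare matrix entries instead. If $P$ has degree
$d$, then $P(J)$ has $2d+1$ diagonals, and far out its entries are close to
entries of the operators $P(J^{(r)})$. With $\Sigma$ the right side of
\eqref{1.4}, this gives
\begin{equation}\label{1.5}
\abs{P(\lambda)}\le(2d+1)\max_\Sigma\,\abs{P}
\qquad\text{for }\lambda\in\sigma_\ess(J).
\end{equation}
If $\lambda$ were outside $\Sigma$, a high power of a parabola with its peak at
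$\lambda$ would violate \eqref{1.5}. That is the whole proof.

Several other proofs are known. Lange and Rabinovich \cite{LR} obtained Fredholm
criteria for band-dominated operators by assembling local inverses, and removed
the closure for the Wiener algebra by passing through $\ell^\infty$; see
\cite{RRS,CWL} for that theory. Georgescu and Iftimovici \cite{GI} and
M\u{a}ntoiu \cite{Man} use $C^*$-algebras. Simon \cite[Theorem~7.2.1]{Sz} and
Beckus and Eliaz \cite{BE} remove the closure by means of generalized
eigenfunctions and Shnol's theorem. The most elementary earlier treatment known to
us is that of Lindner and Seidel \cite{LiSe}, who localize vectors with sharp
cutoffs and then remove the closure by localizing repeatedly on a sequence of
scales. Their results hold for a much larger class of operators, which need not
be normal.

Only the proof is offered as new here, and it borrows several ideas. Taking powers
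to defeat a polynomial volume factor is Hulanicki's device for comparing spectral
radii in group algebras \cite{Hul}. Norms of quadratic polynomials are used to
locate spectra in, for example, \cite{BB}. The iteration in Section~\ref{s4} is
modeled on finite-volume criteria in statistical mechanics, as in \cite{Si80}.
A link between Theorems~\ref{T1.1} and~\ref{T1.2} already appears in
\cite[Section~7]{LS}, where the first is deduced from the second.

Section~\ref{s2} contains the one estimate needed for Theorem~\ref{T1.2}.
Section~\ref{s3} proves that theorem and its analogs on $\bbZ^\nu$ and for CMV
matrices. Section~\ref{s4} proves Theorem~\ref{T1.3} in a form that applies to
resolvents, and treats unbounded $b_n$. Section~\ref{s5} treats Schr\"odinger
operators. Together, these recover the versions of \eqref{1.4} in Theorems~1.7,
3.1--3.7, 3.12, 4.5, and~8.2 of \cite{LS}. No result of that paper is used.

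\section{A Norm Estimate}\label{s2}

Let $\Gamma$ be $\bbZ^\nu$ or a half-line $\{n\ge n_0\}$ in $\bbZ$, in which case
$\nu=1$. An operator $A$ on $\ell^2(\Gamma)$ has \emph{width $w$} if $A_{mn}=0$
for $\abs{m-n}>w$. We use Weyl's criterion: for a bounded normal operator $A$, one
has $\lambda\in\sigma_\ess(A)$ if and only if there is a \emph{Weyl sequence},
that is, a sequence of unit vectors $\varphi_j$ tending weakly to zero with
$\|(A-\lambda)\varphi_j\|\to0$.

\begin{proposition}\label{P2.1}
Let $A$ be bounded, of width $w$. If the unit vectors $\varphi_j$ tend weakly to
zero, then
\begin{equation}\label{2.1}
\limsup_{j\to\infty}\,\|A\varphi_j\|\le
(2w+1)^\nu\,\limsup_{\abs{n}\to\infty}\,\max_m\,\abs{A_{mn}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ exceed the $\limsup$ on the right. Only finitely many entries have modulus
above $t$. They form a finite rank operator, which sends $\varphi_j$ to zero in
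norm. The rest of $A$ is a sum of at most $(2w+1)^\nu$ diagonals, each a weighted
shift of norm at most $t$.
\end{proof}

\section{The Essential Spectrum}\label{s3}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $\Sigma$ be the right side of \eqref{1.4}. The proof that
$\Sigma\subset\sigma_\ess(J)$ is the usual one. Given $\lambda\in\sigma(J^{(r)})$
and $\veps>0$, take a finitely supported unit vector $\varphi$ with
$\|(J^{(r)}-\lambda)\varphi\|<\veps$. For large $j$, its translate by $n_j$ obeys
the same inequality for $J$ and vanishes for $n\le1/\veps$. Letting $\veps\to0$
produces a Weyl sequence. Since $\sigma_\ess(J)$ is closed, it contains $\Sigma$.

Conversely, let $\lambda\in\sigma_\ess(J)$, with Weyl sequence $\varphi_j$. Put
\[
p(x)=1-c(x-\lambda)^2,\qquad q=\max_\Sigma p=1-c\,\dist(\lambda,\Sigma)^2,
\]
with $c>0$ so small that $p\ge0$ on $\Sigma$. Fix $k$. Far out, the entries on a
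given diagonal of $p(J)^k$ are a fixed polynomial in the nearby $a$'s and $b$'s.
Each of their limit points is therefore an entry of some $p(J^{(r)})^k$, and so
has modulus at most $\|p(J^{(r)})\|^k\le q^k$. Since $p(J)^k$ has width $2k$,
Proposition~\ref{P2.1} gives
\begin{equation}\label{3.1}
1=p(\lambda)^k=\lim_{j\to\infty}\|p(J)^k\varphi_j\|\le(4k+1)\,q^k .
\end{equation}
This holds for all $k$, so $q=1$. That is, $\lambda\in\Sigma$.
\end{proof}

Neither the dimension nor the number of diagonals matters. For a bounded operator
$A$ of finite width on $\ell^2(\Gamma)$, call an operator $\wti A$ on
$\ell^2(\bbZ^\nu)$ a \emph{limit at infinity} if
$A_{m+y_j,\,n+y_j}\to\wti A_{mn}$ for all $m,n$, where $y_j\in\Gamma$ and
$\abs{y_j}\to\infty$.

\begin{theorem}\label{T3.1}
If $A$ is a bounded normal operator of finite width $w$, then
$\sigma_\ess(A)=\ol{\bigcup\sigma(\wti A)}$, the union being over all limits at
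infinity.
\end{theorem}

\begin{proof}
Limits along a fixed sequence respect sums, products, and adjoints, so each
$\wti A$ is normal. Repeat the last proof with $1-c(A-\lambda)^*(A-\lambda)$ in
place of $p(J)$. Then \eqref{3.1} becomes $1\le(4kw+1)^\nu q^k$, with the same $q$.
\end{proof}

This includes Jacobi matrices on $\bbZ^\nu$. Here and below, the limits can be
sorted by direction, as in \cite{LS}, by passing to a subsequence along which
$y_j/\abs{y_j}$ converges.

It also includes CMV matrices. Given $\{\alpha_n\}_{n\ge0}$ in the open unit disk,
let
\[
\Theta_n=\begin{pmatrix}\bar\alpha_n&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},
\qquad \rho_n=(1-\abs{\alpha_n}^2)^{1/2},
\]
act on the span of $\delta_n$ and $\delta_{n+1}$. The CMV matrix is
$\calC(\alpha)=\calL\calM$, where $\calL=\Theta_0\oplus\Theta_2\oplus\cdots$ and
$\calM=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots$. For a two-sided sequence
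$\beta$ in the closed disk, let $\wti\calL$ and $\wti\calM$ be the sums of the
even and the odd blocks, and put $\wti\calC(\beta)=\wti\calL\wti\calM$.

\begin{theorem}\label{T3.2}
We have $\sigma_\ess(\calC(\alpha))=\ol{\bigcup\sigma(\wti\calC(\beta))}$, the
union being over all $\beta$ of the form $\beta_\ell=\lim_j\alpha_{n_j+\ell}$ with
$n_j\to\infty$.
\end{theorem}

\begin{proof}
The matrix $\calC(\alpha)$ is unitary of width $2$. Every sequence $n_j\to\infty$
has a subsequence of constant parity that defines some $\beta$. Along it,
$\calC(\alpha)$ has the limit $\wti\calC(\beta)$ in the even case, and
$\wti\calM\wti\calL=\wti\calL^{-1}\wti\calC(\beta)\wti\calL$ in the odd case.
These have the same spectrum, so Theorem~\ref{T3.1} gives the result.
\end{proof}

\section{Removing the Closure}\label{s4}

If we know only that $\lambda$ lies in no $\sigma(J^{(r)})$, then the powers of
each $p(J^{(r)})$ still decay, but at a rate that may depend on $r$. To get around
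this we replace entries by column sums, whose bounds can be iterated. With
resolvents in mind, we allow operator entries and exponential tails.

Let $\calK$ be a Hilbert space and $\chi_n$ the projection of
$\ell^2(\Gamma;\calK)$ onto the site $n$. An operator $A$ on this space has blocks
$A_{mn}$, taken to be zero if an index lies outside $\Gamma$. Fix $\gamma>0$ and put
\[
M(A)=\sum_{k\in\bbZ^\nu}e^{\gamma\abs{k}}\sup_n\|A_{n+k,n}\|,
\qquad S_n(A)=\sum_m\|A_{mn}\| .
\]
The norm $M$ is submultiplicative, is unchanged by taking adjoints, and dominates
both $\|A\|$ and $S_n(A)$.

To accommodate changes of gauge, fix unitaries $W_{y,n}$ on $\calK$ and define
translations by
\begin{equation}\label{4.1}
(U_y\varphi)(n)=W_{y,n}\,\varphi(n+y).
\end{equation}
In all applications before Section~\ref{s5}, $W_{y,n}=1$. Suppose $M(A)<\infty$,
$y_j\in\Gamma$, and $\abs{y_j}\to\infty$. We call $\wti A$ the limit of $A$ along
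$y_j$ if each block of $U_{y_j}AU_{y_j}^{-1}$ converges in norm to the
corresponding block of $\wti A$. Then $M(\wti A)\le M(A)$. By dominated
convergence, limits respect sums, products, and adjoints, and
\begin{equation}\label{4.2}
S_{y_j}(A)\to S_0(\wti A),\qquad U_{y_j}AU_{y_j}^{-1}\varphi\to\wti A\varphi
\end{equation}
for finitely supported $\varphi$.

\begin{theorem}\label{T4.1}
Let $A$ be normal with $M(A)<\infty$. Suppose that each $\chi_nA$ is compact, and
that every sequence tending to infinity in $\Gamma$ has a subsequence along which
$A$ has a limit. Then a number $\lambda\ne0$ lies in $\sigma_\ess(A)$ if and only
if it lies in $\sigma(\wti A)$ for some limit $\wti A$. If $\dim\calK<\infty$,
this also holds for $\lambda=0$.
\end{theorem}

For $\calK=\bbC$ the two compactness hypotheses are automatic. So this proves
Theorem~\ref{T1.3} and removes the closures from Theorems~\ref{T3.1}
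and~\ref{T3.2}.

\begin{proof}
Each $\wti A$ is normal, and \eqref{4.2} gives
$\sigma(\wti A)\subset\sigma_\ess(A)$ as in Section~\ref{s3}. Suppose that
$\lambda$ lies in no $\sigma(\wti A)$. Put
\[
B=1-c(A-\lambda)^*(A-\lambda),
\]
where $c>0$ and $cM(A-\lambda)^2\le1$. Each $\wti A$ gives a limit $\wti B\ge0$ of
$B$, and $\|\wti B\|<1$ because $\wti A-\lambda$ is invertible. For $0<\theta<1$,
\[
\|(\wti B^i)_{m0}\|\le\min\bigl(\|\wti B\|^i,\,M(B)^ie^{-\gamma\abs{m}}\bigr)
\le\bigl(\|\wti B\|^{1-\theta}M(B)^\theta\bigr)^i e^{-\theta\gamma\abs{m}} .
\]
Taking $\theta$ small and summing over $m$, we see that $S_0(\wti B^i)\to0$ as
$i\to\infty$. Consequently, there is an $N$ such that
\begin{equation}\label{4.3}
\min_{1\le i\le N}S_n(B^i)\le\tfrac12\qquad\text{whenever }\abs{n}\ge N .
\end{equation}
Otherwise there would be $y_j$ with $\abs{y_j}\ge j$ and $S_{y_j}(B^i)>\frac12$
for all $i\le j$, and a limit along a subsequence would have
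$S_0(\wti B^i)\ge\frac12$ for all $i$.

Let $s_k=\limsup_{\abs{n}\to\infty}S_n(B^k)$, which is at most $M(B)^k$. For
$i\le N\le k$,
\[
S_n(B^k)\le\sum_m S_m(B^{k-i})\,\|(B^i)_{mn}\| .
\]
For each large $n$, use the $i$ supplied by \eqref{4.3}. The contribution of any
fixed finite set of $m$'s vanishes as $\abs{n}\to\infty$, so
\begin{equation}\label{4.4}
s_k\le\tfrac12\max(s_{k-1},\dots,s_{k-N}).
\end{equation}
Hence $s_k\to0$. Fix $k$ with $s_k<\frac12$, and let $\chi$ project onto the sites
where $S_n(B^k)\le\frac12$, which are all but finitely many. Since $B^k$ is
selfadjoint, its row sums equal its column sums, and Schur's test gives
$\|\chi B^k\chi\|\le\frac12$.

Suppose there were a Weyl sequence $\varphi_j$ for $A$ at $\lambda$. Then
$\|\chi_n\varphi_j\|\to0$ for each $n$. This is clear if $\dim\calK<\infty$, and
for $\lambda\neq0$ it follows from
$\lambda\chi_n\varphi_j=\chi_nA\varphi_j-\chi_n(A-\lambda)\varphi_j$. Thus
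$\|(1-\chi)\varphi_j\|\to0$. Also $\|(B^k-1)\varphi_j\|\to0$, so
$\|\chi B^k\chi\varphi_j\|\to1$, a contradiction.
\end{proof}

As a first use of resolvents, let $a_n$ be bounded and $b_n$ arbitrary, and allow
$b_\ell^{(r)}=\pm\infty$ in \eqref{1.3}. We follow the conventions of \cite{LS}.
The matrix $J^{(r)}$ is restricted to the set $X$ of sites where $b_\ell^{(r)}$ is
finite, and the infinite values of $b_\ell^{(r)}$ are added to its spectrum. The
point $+\infty$ (resp.\ $-\infty$) is added to $\sigma_\ess(J)$ when $J$ is
unbounded above (resp.\ below).

\begin{theorem}\label{T4.2}
If $\sup_na_n<\infty$, then $\sigma_\ess(J)=\bigcup_r\sigma(J^{(r)})$.
\end{theorem}

\begin{proof}
Each side contains $\pm\infty$ exactly when $\sup_n(\pm b_n)=\infty$. For the
finite points, let $T$ be the off-diagonal part of $J$, let $z=iE$ with $E>M(T)$,
and let $G$ be diagonal with entries $(b_n-z)^{-1}$. The series
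\[
R=(J-z)^{-1}=\sum_{k\ge0}(-GT)^kG
\]
converges in the norm $M$. Every sequence $n_j\to\infty$ has a subsequence
defining a right limit, and along it we may pass to the limit term by term. The
limit of $G$ vanishes off $X$, so the limit of $R$ is $(J^{(r)}-z)^{-1}\oplus0$ on
$\ell^2(X)\oplus\ell^2(\bbZ\setminus X)$. For real $\lambda$, apply
Theorem~\ref{T4.1} to $R$ at the point $(\lambda-z)^{-1}$ and use spectral mapping.
\end{proof}

\section{Schr\"odinger Operators and Magnetic Fields}\label{s5}

In the continuum, it remains to check that the resolvent meets the hypotheses of
Theorem~\ref{T4.1} and to identify its limits. Let $V$ be a real function on
$\bbR^\nu$ such that, for some $\kappa\ge0$,
\begin{equation}\label{5.1}
\int\abs{V}\abs{f}^2\le\tfrac12\|\nabla f\|^2+\kappa\|f\|^2,
\qquad f\in H^1(\bbR^\nu).
\end{equation}
Every $V$ in the Kato class $K_\nu$ has this property \cite[Chapter~1]{CFKS}. Let
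$a\in L^2_\loc$ be a real vector potential, $D=\nabla-ia$, and $E=\kappa+2$. By
the diamagnetic inequality $\abs{\nabla\abs{f}}\le\abs{Df}$
\cite[Theorem~7.21]{LL}, the form
$h(f,g)=\langle Df,Dg\rangle+\int(V+E)\bar fg$ on $\{f\in L^2\mid Df\in L^2\}$ obeys
\begin{equation}\label{5.2}
\tfrac12\|Df\|^2+2\|f\|^2\le h(f,f)\le\tfrac32\|Df\|^2+2E\|f\|^2 .
\end{equation}
Let $H=H(a,V)$ be the selfadjoint operator for which $h$ is the form of $H+E$.

We assume given, for each $x\in\bbR^\nu$, a vector potential $a_x$ and a real
function $\omega_x$ with $H(a_x,V)=e^{i\omega_x}He^{-i\omega_x}$ and
\begin{equation}\label{5.3}
\sup_x\,\sup_{\abs{y}\le r}\,\abs{a_x(x+y)}<\infty\qquad\text{for every }r.
\end{equation}
If $a=0$, take $a_x=0$ and $\omega_x=0$. Any family of gauges that is regular at
infinity in the sense of \cite{LS} qualifies. If the field
$F_{jk}=\partial_ja_k-\partial_ka_j$ is bounded and continuous, one can take the
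transverse gauges given by the Poincar\'e lemma,
\[
a_{x,j}(x+y)=\sum_ky_k\int_0^1sF_{kj}(x+sy)\,ds .
\]
In these cases $\omega_x$ exists by Leinfelder's theorem \cite{Lei} that
$L^2_\loc$ vector potentials with the same curl give gauge equivalent operators.

Put $(U_xf)(y)=e^{i\omega_x(x+y)}f(x+y)$ and
\[
H_x=U_xHU_x^{-1}=H\bigl(a_x(x+\cdot\,),V(x+\cdot\,)\bigr),
\qquad R_x=(H_x+E)^{-1}.
\]
The corresponding $h_x$ and $D_x$ obey \eqref{5.2}. As in \cite{LS}, a selfadjoint
operator $\wti H$ is a \emph{limit at infinity} of $H$ if there are $x_j$ with
$\abs{x_j}\to\infty$ and
\begin{equation}\label{5.4}
\bigl\|[(H_{x_j}-z)^{-1}-(\wti H-z)^{-1}]\chi_\Lambda\bigr\|\to0
\end{equation}
for every ball $\Lambda$ and all $z$ outside some half-line $[\tau,\infty)$.

\begin{theorem}\label{T5.1}
Under \eqref{5.1} and \eqref{5.3}, $\sigma_\ess(H)=\bigcup\sigma(\wti H)$, the
union being over all limits at infinity.
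\end{theorem}

As is usual in the theory of limit operators \cite{RRS,CWL}, we identify
$L^2(\bbR^\nu)$ with $\ell^2(\bbZ^\nu;L^2([0,1)^\nu))$, so that $\chi_n$ is the
indicator of the cube $n+[0,1)^\nu$. Part (i) below is a Combes--Thomas estimate
\cite{CT}, and the start of the proof of (iii) is a standard collective
compactness argument \cite{Ans}.

\begin{proposition}\label{P5.2}
{\rm(i)} $\|\chi_mR_x\chi_n\|\le e^{2\sqrt\nu}e^{-\abs{m-n}}$ for all $x,m,n$.

{\rm(ii)} For each $n$, there is a compact set $Y_n\subset L^2$ that contains
$\chi_nR_xf$ for all $x$ and all $\|f\|\le1$.

{\rm(iii)} If $\abs{x_j}\to\infty$ and $R_{x_j}\to\wti R$ weakly, then
$\|(R_{x_j}-\wti R)\chi_n\|\to0$ for each $n$, and $\wti R=(\wti H+E)^{-1}$ for a
limit at infinity $\wti H$.
\end{proposition}

\begin{proof}
(i) Let $\phi$ be real, bounded, and Lipschitz with $\abs{\nabla\phi}\le1$, and let
$g=e^\phi R_xf$. Since $D_x(e^{\pm\phi}g)=e^{\pm\phi}(D_xg\pm g\nabla\phi)$, we get
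from \eqref{5.2}
\[
\|g\|^2\le h_x(g,g)-\|g\nabla\phi\|^2
=\operatorname{Re}h_x(e^\phi g,e^{-\phi}g)
=\operatorname{Re}\,\langle g,e^\phi f\rangle .
\]
Thus $\|e^\phi R_xf\|\le\|e^\phi f\|$. Take $f=\chi_nf$ and
$\phi(y)=\min(\abs{y-n},\abs{m-n})$.

(ii) By \eqref{5.2}, $\|R_xf\|\le\frac12$ and $\|D_xR_xf\|\le1$. By \eqref{5.3},
the functions $R_xf$ are therefore bounded in $H^1$ of the $n$th cube, uniformly in
$x$ and $f$. Apply Rellich's theorem.

(iii) Let $T_j=\chi_m(R_{x_j}-\wti R)\chi_n$. In a compact set, weak convergence
implies norm convergence. So $T_j$ maps the unit ball into the compact set
$Y_m-Y_m$, its adjoint maps the unit ball into $Y_n-Y_n$, and $T_j^*\to0$ strongly.
This convergence is uniform on $Y_m-Y_m$, whence
$\|T_j\|^2=\|T_j^*T_j\|\to0$. The bound (i) passes to $\wti R$ and lets us sum
over $m$, which proves the first claim.

For $f\in C_0^\infty$, \eqref{5.2} and \eqref{5.3} give
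$C_f=\sup_xh_x(f,f)<\infty$. By the Schwarz inequality, for $g\in L^2$,
\[
\abs{\langle f,g\rangle}^2=\abs{h_x(f,R_xg)}^2\le C_f\,\langle g,R_xg\rangle .
\]
Passing to the limit along $x_j$ shows that $\wti R$ is injective. Since
$0\le\wti R\le\frac12$, the operator $\wti H=\wti R^{-1}-E$ is selfadjoint, with
$\wti H\ge-\kappa$. For $z\notin[-\kappa,\infty)$, we have
$(H_x-z)^{-1}=\Phi(R_x)R_x$, where $\Phi(t)=(1-(z+E)t)^{-1}$ is continuous on
$[0,\frac12]$. Now $\Phi(R_{x_j})\to\Phi(\wti R)$ strongly, and
$R_{x_j}\chi_\Lambda$ converges in norm to $\wti R\chi_\Lambda$, which is compact
by (ii). The product thus converges in norm, which is \eqref{5.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5.1}]
For $y\in\bbZ^\nu$, the operators $U_y$ have the form \eqref{4.1}. Every bounded
sequence of operators on $L^2$ has a weakly convergent subsequence. So
Proposition~\ref{P5.2} shows that $R=(H+E)^{-1}=U_0^{-1}R_0U_0$ satisfies the
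hypotheses of Theorem~\ref{T4.1} with $\gamma=\frac12$, and that its limits have
the form $(\wti H+E)^{-1}$. If $\lambda\in\sigma_\ess(H)$, then
$\mu=(\lambda+E)^{-1}$ is a nonzero point of $\sigma_\ess(R)$. Hence
$\lambda\in\sigma(\wti H)$ for some $\wti H$.

Conversely, let $\wti H$ obey \eqref{5.4} and let $\lambda\in\sigma(\wti H)$.
Increasing $\kappa$, we may assume $-E<\tau$, so that
$R_{x_j}\to\wti R=(\wti H+E)^{-1}$ strongly. With $\mu=(\lambda+E)^{-1}$ and
$\veps>0$, take a unit vector $\varphi$ of compact support with
$\|(\wti R-\mu)\varphi\|<\veps$. For large $j$, the vectors $U_{x_j}^{-1}\varphi$
obey the same inequality for $R$, and their supports move off to infinity. Thus
$\mu\in\sigma_\ess(R)$, and $\lambda\in\sigma_\ess(H)$.
\end{proof}

\begin{remarks}
1. The theorem holds for each admissible family of gauges separately. The union is
therefore the same whether one uses all regular families or only the transverse
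one. This gives Theorem~8.2 of \cite{LS}, and the case $a=0$ gives Theorems~3.12
and~4.5 there.

2. Let $a=0$ and let $V$ be bounded and uniformly continuous. By the
Arzel\`a--Ascoli theorem, every sequence tending to infinity has a subsequence
along which $V(x_j+\cdot\,)$ converges pointwise to some $W$. Whenever this
happens, the resolvent identity shows that $R_{x_j}\to(-\Delta+W+E)^{-1}$
strongly. By Proposition~\ref{P5.2}(iii), the limits at infinity are exactly these
operators $-\Delta+W$. This gives Theorem~3.7 of \cite{LS}.
\end{remarks}

\end{document}
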